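\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\dv}{\mathrm{div}}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{The critical norm in the Keller problem for the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the massive Dirac operator on $\R^n$, $n\geq 2$, with an attractive potential in $L^p$, $p>n$. We compute the smallest norm for which an eigenvalue can cross the whole spectral gap, and we show that the optimal potential is unique up to translation. This solves a problem left open by Dolbeault, Gontier, Pizzichillo and Van Den Bosch. The main tool is a Hijazi-type inequality in which $p$ takes the place of the dimension. It also leads to the radial symmetry of all optimal potentials for energies near the bottom of the gap.
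\end{abstract}

\section{Introduction}

Let $n\geq2$, and let $\alpha_1,\dots,\alpha_n,\beta$ be anticommuting self-adjoint involutions of a finite-dimensional hermitian vector space $S$. We write $D=-i\alpha\cdot\nabla$ for the Dirac operator on $\R^n$ and $D_m=D+m\beta$ with $m>0$. The exponent $p\in(n,\infty)$ is fixed throughout. A \emph{potential} is a function $0\leq V\in L^p(\R^n)$. The operator $D_m-V$ is self-adjoint on the Sobolev space $H_1^2$, and its essential spectrum is $\R\setminus(-m,m)$.

Keller \cite{Ke} asked how low an eigenvalue of a Schr\"odinger operator can be when the $L^p$-norm of the potential is given. There, rearrangement reduces the question to radial potentials. The problem for $D_m$ was introduced by Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV}. It has a feature without non-relativistic counterpart: at a finite norm an eigenvalue can reach the lower continuum.

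\begin{defi}
For $\lambda\in(-m,m)$ let
\[ a(\lambda)=\inf\{\Vert V\Vert_p\ |\ V\text{ is a potential and }\lambda\text{ is an eigenvalue of }D_m-V\}.\]
Minimizers are called \emph{optimal potentials} for $\lambda$. The \emph{critical norm} is $a_*=\lim_{\lambda\downarrow-m}a(\lambda)$. We say that a potential $V$ \emph{dives} if every $\lambda\in(-m,m)$ is an eigenvalue of $D_m-\gamma V$ for some $\gamma\in(0,1]$.
\end{defi}

The function $a$ is non-increasing, so the limit exists. In \cite{DGPV} it is denoted by $\alpha_\star(p)$. Optimal potentials have the form $V=|\psi|^{s-2}$, where $\psi$ solves the Euler--Lagrange equation
\begin{equation}\label{EL}
(D_m-\lambda)\psi=|\psi|^{s-2}\psi,\qquad s=\frac{2p}{p-1}.
\end{equation}
For $\lambda=-m$ this equation has explicit solutions. Set $\mu=\frac{p-n}{2m}$ and
\begin{equation}\label{W}
W(x)=\frac{p\mu}{\mu^2+|x|^2},\qquad \psi_\phi(x)=\frac{W(x)^{p/2}}{\sqrt{p\mu}}\,(\mu+i\alpha\cdot x)\phi,
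\end{equation}
where $\phi\in S$, $\beta\phi=\phi$ and $|\phi|=1$. Then $|\psi_\phi|^{s-2}=W$ and $(D_m+m)\psi_\phi=W\psi_\phi$.

In \cite{DGPV} optimal potentials were shown to exist, and $a_*$ was computed on the real line. For $n=2,3$ the solutions \eqref{W} were found there, and they give an upper bound for $a_*$. The matching lower bound remained open. So did the radial symmetry of optimal potentials, for which \cite{DGPV} contains numerical evidence. The difficulty is that the usual rearrangement and moving plane arguments do not apply to spinors. Our main result determines $a_*$.

\begin{thm}\label{main1}
For all $n\geq 2$ and $n<p<\infty$,
\[ a_*^p=\Vert W\Vert_p^p=\pi^{\frac n2}\,p^p\left(\frac{2m}{p-n}\right)^{p-n}\frac{\Gamma(p-\frac n2)}{\Gamma(p)}.\]
Every diving potential satisfies $\Vert V\Vert_p\geq a_*$. The diving potentials of norm $a_*$ are exactly the translates of $W$.
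\end{thm}

The theorem rests on a classification of the least energy solutions at the bottom of the gap.

\begin{thm}\label{main2}
Let $0\neq\psi\in L^s(\R^n,S)$ be a distributional solution of \eqref{EL} with $\lambda=-m$. Then $\int|\psi|^s\geq\Vert W\Vert_p^p$. Equality holds if and only if $\psi$ is a translate of some $\psi_\phi$.
\end{thm}

\begin{rem}
As $p\to n$, the number $a_*$ tends to $\frac n2\mathrm{vol}(S^n)^{1/n}$. This is the conformal invariant $\lambda^+_{min}$ of the sphere, which is known from the inequalities of Hijazi \cite{Hi} and B\"ar \cite{Ba}. For the corresponding massless, conformally invariant equation, the least energy solutions were classified by Borrelli, Malchiodi and Wu \cite{BMW}. Frank and Loss \cite{FL} obtained a related sharp result for magnetic zero modes. In our situation the mass and the exponent both break conformal invariance.

Two other optimization problems for $D_m$ have been treated recently. Ammari and Qiu \cite{AQ} proved the conjecture of Esteban, Lewin and S\'er\'e \cite{ELS} on Coulomb potentials of given total charge. Gontier and Van Den Bosch \cite{GV} studied Lorentz scalar potentials.
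\end{rem}

Our approach comes from Gro\ss e's work \cite{Gr} on the spinorial Yamabe problem on open manifolds. She restores compactness by an exponentially decaying weight. On homogeneous spaces she removes the weight after moving the maximum of the solution into a fixed compact set, where positive scalar curvature keeps the limit from vanishing. She then derives a Hijazi inequality from the nonlinear equation by a refined Kato inequality. We follow these three steps, with the mass in the role of the scalar curvature.

The new ingredient is in the last step. We show that solutions with $\lambda=-m$ satisfy
\[ \Vert\nabla|\psi|\Vert_2\leq \frac{p-1}{p}\,\Vert\nabla\psi\Vert_2,\]
with equality for $\psi_\phi$. The sharp Gagliardo--Nirenberg inequality of Del Pino and Dolbeault \cite{DD} then replaces the Yamabe invariant. That their inequality behaves like a Sobolev inequality in a larger, non-integer dimension is an observation of Bakry, see \cite[Chap.~6]{BGL}.

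As an application we settle the symmetry question near the bottom of the gap.

\begin{thm}\label{main3}
There is a $\lambda_0>-m$ such that for $\lambda\in(-m,\lambda_0)$ every optimal potential is radially symmetric about some point.
\end{thm}

{\bf Question.} Can one take $\lambda_0=m$? We do not prove this.\medskip

Section \ref{pre} contains the dual formulation of the problem, and Section \ref{wei} the weighted approximation. In Section \ref{hij} we prove the Hijazi-type inequality and Theorems \ref{main1} and \ref{main2}. Theorem \ref{main3} is proved in Section \ref{sym}. It uses a property of the linearized equation which is shown in the Appendix.

\section{Preliminaries on $a(\lambda)$}\label{pre}

By scaling we assume from now on that $m=1$. We set
\[ q=\frac{2p}{p+1},\qquad P_\lambda=D+\beta-\lambda,\qquad P=P_{-1},\qquad \psi_\pm=\tfrac12(1\pm\beta)\psi.\]
The exponents $q$ and $s$ are conjugate, and $\frac1q-\frac1s=\frac1p<\frac1n$. The pointwise product is $\langle\cdot,\cdot\rangle$ and its integral is $(\cdot,\cdot)$. We fix a radially non-increasing $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and we write $\zeta_R=\zeta(\cdot/R)$.

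For $|\lambda|<1$ the resolvent $G_\lambda=P_\lambda^{-1}$ is bounded from $L^q$ to $H_1^q$. The embedding $H_1^q\subset L^s$ is continuous and locally compact.

\begin{lem}\label{reg}
Let $V$ be a potential with $\Vert V\Vert_p\leq A$, let $|\lambda|\leq1$, and let $\psi\in L^s$ solve $P_\lambda\psi=V\psi$. Then for all $x\in\R^n$
\[\Vert\psi\Vert_{C^{0,1-n/p}(B_1(x))}\leq C(A)\Vert\psi\Vert_{L^s(B_2(x))}.\]
In particular, $\psi$ is bounded and tends to zero at infinity. If $|\lambda|<1$, then $\psi\in H_1^2$.
\end{lem}

\begin{proof}
Interior $L^r$-estimates and the Sobolev embedding lower the reciprocal of the integrability exponent of $\psi$ by $\frac1n-\frac1p$ in each step. Finitely many steps bound $\psi$ in $L^\infty$, and one more bounds it in $H_1^p(B_1(x))$. If $|\lambda|<1$, then $\psi=G_\lambda(V\psi)\in L^q\cap L^\infty$. Hence $\psi$ and $V\psi$ lie in $L^2$.
\end{proof}

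As in \cite{Am,Gr} we work with a dual problem. For $|\lambda|<1$ we define $\tilde a(\lambda)\in(0,\infty)$ by
\[ \tilde a(\lambda)^{-1}=\sup\{(F,G_\lambda F)\ |\ \Vert F\Vert_q\leq1\}.\]
Since $G_\lambda$ increases with $\lambda$, the function $\tilde a$ is non-increasing. We will see in Corollary \ref{exist} that $\tilde a=a$. We also use the Birman--Schwinger operator $K_V(\lambda)=\sqrt VG_\lambda\sqrt V$, which is self-adjoint and compact on $L^2$.

\begin{lem}\label{dual} Let $V$ be a potential.\\
\textbf{i)} If $\lambda\in(-1,1)$ is an eigenvalue of $D_1-V$, then $\Vert V\Vert_p\geq\tilde a(\lambda)$. In case of equality, $V=|\psi|^{s-2}$ for a solution $\psi\in H_1^2$ of \eqref{EL}.\\
\textbf{ii)} $V$ dives if and only if $K_V(\lambda)$ has an eigenvalue $\geq1$ for every $\lambda\in(-1,1)$.
\end{lem}

\begin{proof}
i) Let $\varphi$ be an eigenspinor and $F=V\varphi$. By H\"older's inequality,
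\[\Vert F\Vert_q^2\leq\Vert V\Vert_p\int V|\varphi|^2=\Vert V\Vert_p\,(F,G_\lambda F).\]
In case of equality, $V^p$ is proportional to $|F|^q$, and $F/\Vert F\Vert_q$ is a maximizer. Its Euler--Lagrange equation says that $\varphi=G_\lambda F$ is proportional to $|F|^{q-2}F$. Thus $V$ is proportional to $|\varphi|^{s-2}$, and we take for $\psi$ a multiple of $\varphi$.

ii) By Lemma \ref{reg}, the maps $\varphi\mapsto\sqrt V\varphi$ and $g\mapsto\gamma G_\lambda\sqrt Vg$ identify the kernels of $P_\lambda-\gamma V$ and $1-\gamma K_V(\lambda)$.
\end{proof}

\begin{lem}\label{upper}
Let $\eta$ be smooth with $P\eta=W\eta$ and $\int W|\eta|^2<\infty$. Then
\[ (W\eta,G_\lambda W\eta)\geq\int W|\eta|^2\qquad\text{for all }\lambda\in(-1,1).\]
In particular, $W$ dives and $a(\lambda)\leq\Vert W\Vert_p$.
\end{lem}

\begin{proof}
The spectrum of $P$ is $(-\infty,0]\cup[2,\infty)$. For $e$ in this set we have $\frac{e^2}{e-1-\lambda}\geq e$. Hence $(P\varphi,G_\lambda P\varphi)\geq(P\varphi,\varphi)$ for $\varphi\in H_1^2$. For $\varphi=\zeta_R\eta$ the right side equals $\int\zeta_R^2W|\eta|^2$. Since $|\nabla\zeta_R|^2\leq CW$ for $R\geq1$, we have $P(\zeta_R\eta)\to W\eta$ in $L^2$, and the inequality follows. The last claim is obtained with $\eta=\psi_\phi$ from Lemma \ref{dual}.ii.
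\end{proof}

\section{The weighted problem}\label{wei}

{\bf Strategy.} We first solve the dual problem with the weight $\rho^\delta$, where $\rho(x)=e^{-|x|}$ and $\delta>0$. Then we pass to the limit twice, first $\delta\to0$ and later $\lambda\to-1$. Lemma \ref{conv} covers both limits. The first one recovers the existence result of \cite{DGPV}, and the second one is needed for Theorem \ref{main1}.

\begin{lem}\label{weighted}
Let $|\lambda|<1$. For small $\delta>0$ there are solutions $\psi_\delta\neq0$ of
\[ P_\lambda\psi_\delta=V_\delta\psi_\delta,\qquad V_\delta=\rho^{\delta s}|\psi_\delta|^{s-2},\]
which are uniformly bounded in $L^s$ and satisfy $\limsup_{\delta\to0}\Vert V_\delta\Vert_p\leq\tilde a(\lambda)$.
\end{lem}

\begin{proof}
Let $a_\delta^{-1}$ be the supremum of $(\rho^\delta F,G_\lambda\rho^\delta F)$ over $\Vert F\Vert_q\leq1$. Since $\rho\leq1$ and $\rho^\delta F\to F$ in $L^q$, we have $a_\delta\to\tilde a(\lambda)$. The operator $\rho^\delta G_\lambda\rho^\delta:L^q\to L^s$ is compact. So there is a maximizer $F$, and
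\[\Vert F\Vert_q=1,\qquad a_\delta\,\rho^\delta G_\lambda\rho^\delta F=|F|^{q-2}F.\]
The spinor $\varphi=a_\delta G_\lambda\rho^\delta F$ is bounded in $L^s$ uniformly in $\delta$. It satisfies $\Vert\rho^\delta\varphi\Vert_s=1$ and $P_\lambda\varphi=a_\delta\rho^{2\delta}|\rho^\delta\varphi|^{s-2}\varphi$. We set $\psi_\delta=a_\delta^{1/(s-2)}\varphi$. As $(s-2)p=s$, we get $\Vert V_\delta\Vert_p\leq a_\delta$.
\end{proof}

\begin{lem}\label{conv}
Let $0\leq\delta_k\to0$, and let $\lambda_k\in(-1,1)$ converge to $\lambda\in[-1,1)$. Let $\psi_k\neq0$ be a bounded sequence in $L^s$ with $P_{\lambda_k}\psi_k=V_k\psi_k$, where $V_k=\rho^{\delta_ks}|\psi_k|^{s-2}$. Then, for a subsequence, suitable translates of $\psi_k$ converge locally uniformly to $c\psi$. Here $c\geq1$, and $\psi\neq0$ solves \eqref{EL} with
\[\int|\psi|^s\leq\liminf\Vert V_k\Vert_p^p.\]
If all $\delta_k$ vanish, then $c=1$.
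\end{lem}

\begin{proof}
By Lemma \ref{reg} the $\psi_k$ lie in $H_1^2$ and are uniformly bounded and equicontinuous. From
\[\Vert\psi_k\Vert_2\leq\Vert D_1\psi_k\Vert_2=\Vert(\lambda_k+V_k)\psi_k\Vert_2\]
we get $\sup|\lambda_k+V_k|\geq1$. Since $\lambda_k+V_k\geq\lambda_k>-1$, a maximum point $x_k$ of $V_k$ satisfies $V_k(x_k)\geq1-\lambda_k$. So $|\psi_k(x_k)|$ and $\rho(x_k)^{\delta_k}$ stay away from zero. For a subsequence, $\rho(x_k+\cdot)^{\delta_k}$ converges locally uniformly to a constant $c^{-1}\in(0,1]$, and $\psi_k(x_k+\cdot)$ converges locally uniformly to a nonzero spinor $c\psi$. Then $V_k(x_k+\cdot)\to|\psi|^{s-2}$. We pass to the limit in the equation and apply Fatou's lemma.
\end{proof}

Together with Lemmas \ref{reg} and \ref{dual}.i, these two lemmas give:

\begin{cor}\label{exist}
For $|\lambda|<1$ we have $a(\lambda)=\tilde a(\lambda)$, and optimal potentials exist. Each of them equals $|\psi|^{s-2}$ for a solution $\psi\in H_1^2$ of \eqref{EL}.
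\end{cor}

\section{A Hijazi inequality at the bottom of the gap}\label{hij}

Let $0\neq\psi\in L^s$ solve $P\psi=V\psi$ with $V=|\psi|^{s-2}$. In components this reads
\begin{equation}\label{comp}
D\psi_+=V\psi_-,\qquad D\psi_-=(V-2)\psi_+.
\end{equation}
By Lemma \ref{reg}, $\psi$ is bounded. The nonlinearity is of class $C^1$, so $\psi\in H^r_{2,loc}$ for all $r<\infty$, and $\psi$ is smooth where it does not vanish. We use the notation
\[ u=|\psi|,\quad f=|\psi_+|,\quad t=\frac{2f^2}{u^2},\quad \tau=\frac{p-n}{p},\quad\kappa=\frac{p-1}{p-n}.\]
On $\{u>0\}$ we define a vector field $b$ by
\[ u\,b_j=\langle\psi,i\alpha_j\beta\psi\rangle=2\Re\langle\psi_+,-i\alpha_j\psi_-\rangle.\]

\begin{lem}\label{ident}
We have $\nabla\psi\in L^2$, $\psi_+\in L^2$, and
\begin{align}
\int|\nabla\psi|^2&=\int(V^2-2V)u^2,\label{energy}\\
\int t\,u^2&=\tau\int Vu^2.\label{poho}
\end{align}
\end{lem}

\begin{proof}
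Where $u>0$, the equation gives $-\Delta\psi=(V^2-2V)\psi-i(\alpha\cdot\nabla V)\psi$. The last matrix is skew-adjoint. Hence, almost everywhere on $\R^n$,
\begin{equation}\label{boch}
\tfrac12\Delta u^2=|\nabla\psi|^2-(V^2-2V)u^2.
\end{equation}
We test this with $\zeta_R$. Since $\int u^2|\Delta\zeta_R|\leq CR^{\frac np-2}\Vert u\Vert_s^2\to0$, we obtain \eqref{energy}. It follows that $2\psi_+=V\psi-D\psi\in L^2$. By \eqref{comp},
\[\Vert D(\zeta_R\psi_+)\Vert_q\leq\Vert V\psi\Vert_q+CR^{\frac n{2p}-1}\Vert\psi_+\Vert_2.\]
So the Calder\'on--Zygmund inequality yields $\nabla\psi_+\in L^q$.

Equation \eqref{poho} is a Pohozaev identity. With $E=\Re\langle\psi,D\psi\rangle$ one has
\[ (n-1)E+2\Re\langle D\psi,x\cdot\nabla\psi\rangle=\sum_j\partial_j\big(x_jE+\Re\langle\psi,i\alpha_j\,x\cdot\nabla\psi\rangle\big).\]
Here $E=u^s-2f^2$ and $\Re\langle D\psi,x\cdot\nabla\psi\rangle=x\cdot\nabla(u^s/s-f^2)$. The vector field on the right is bounded by $C|x|$ times the integrable function $|E|+|\psi_+||\nabla\psi_-|+|\psi_-||\nabla\psi_+|$. Testing with $\zeta_R$ and letting $R\to\infty$ gives
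\[\Big(n-1-\frac{2n}s\Big)\int u^s+2\int f^2=0.\]
This is \eqref{poho}, because $u^s=Vu^2$ and $n-1-\frac{2n}{s}=-\tau$.
\end{proof}

The next lemma is a version of the refined Kato inequality \cite{CGH} that takes the mass into account.

\begin{lem}\label{kato}
On $\{u>0\}$,
\begin{equation}\label{K}
|\nabla\psi|^2\geq\frac p{p-1}|\nabla u|^2+\frac1p\Big(V^2-\frac{2t}\tau\Big)u^2+\frac{(t-\tau V)^2}{n\tau}u^2.
\end{equation}
For $\psi=\psi_\phi$ we have $t=\tau V$, $\nabla u+\kappa b=0$ and $|b|^2=t(2-t)u^2$, and equality holds in \eqref{K}.
\end{lem}

\begin{proof}
Let $T_j=\partial_j\psi-\frac in\alpha_jD\psi$ be the twistor part of $\nabla\psi$. Then $\sum\alpha_jT_j=0$ and $|\nabla\psi|^2=|T|^2+\frac1n|D\psi|^2$. The first relation and the Cauchy--Schwarz inequality show that $|\sum e_jT_j|^2\leq\frac{n-1}n|T|^2$ for each unit vector $e$. From $D\psi=(V-1-\beta)\psi$ we get $\Re\langle\psi,T_j\rangle=u(\partial_ju+b_j/n)$. Therefore
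\begin{equation}\label{K1}
|\nabla\psi|^2\geq\frac n{n-1}\Big|\nabla u+\frac bn\Big|^2+\frac1n(V^2-2Vt+2t)u^2.
\end{equation}
Since $n\kappa-1=(n-1)/\tau$, we have the identity
\begin{equation}\label{K2}
\frac n{n-1}\Big|\nabla u+\frac bn\Big|^2=\frac p{p-1}|\nabla u|^2-\frac{|b|^2}{n\tau}+\frac{|\nabla u+\kappa b|^2}{(n-1)\kappa}.
\end{equation}
Moreover, $u|b|\leq2|\psi_+||\psi_-|$, that is,
\begin{equation}\label{K3}
|b|^2\leq t(2-t)u^2.
\end{equation}
Now \eqref{K} follows from
\[\frac{V^2-2Vt+2t}n-\frac{t(2-t)}{n\tau}=\frac1p\Big(V^2-\frac{2t}\tau\Big)+\frac{(t-\tau V)^2}{n\tau}.\]

Let $\psi=\psi_\phi$, and put $w=\mu^2+|x|^2$. Recall that $2\mu=p-n$. We compute
\[ t=\frac{2\mu^2}w,\quad b=\frac{2\mu x}wu,\quad\nabla u=-\frac{(p-1)x}wu,\quad\partial_j\psi=-\frac{px_j}w\psi+\frac i\mu\alpha_j\psi_+.\]
This gives the three relations. Both sides of \eqref{K} are equal to $\big(\frac{p(p-2)|x|^2}{w^2}+\frac nw\big)u^2$.
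\end{proof}

\begin{thm}\label{Hij}
Every solution $\psi\in L^s$ of \eqref{EL} with $\lambda=-1$ satisfies
\[\frac{p^2}{(p-1)^2}\int|\nabla u|^2+\frac p{(p-1)n\tau}\int(t-\tau V)^2u^2\leq\int(V^2-2V)u^2.\]
For $\psi=\psi_\phi$ the second integral vanishes and equality holds.
\end{thm}

\begin{proof}
We integrate \eqref{K} and note that $\nabla u=0$ almost everywhere on $\{u=0\}$. By \eqref{poho}, the middle term on the right integrates to $\frac1p\int(V^2-2V)u^2$. Now use \eqref{energy}.
\end{proof}

We combine this with \cite[Thm.~1]{DD}, taken with the exponent $s-1=\frac{p+1}{p-1}$. This exponent is admissible, as it lies in $(1,\frac n{n-2})$. Let $\theta=\frac{2p}n-1>1$. The theorem states that there is a constant $C_0=C_0(n,p)>0$ such that
\begin{equation}\label{GN}
M^{\frac2n-1}\int|\nabla u|^2\geq C_0X^\theta,\qquad M:=\int u^s,\quad X:=\frac1M\int u^{2s-2},
\end{equation}
for all nonzero $0\leq u\in L^s\cap L^{2s-2}$ with $\nabla u\in L^2$, and such that equality holds exactly for the functions $u=c\,(\sigma^2+|x-x_0|^2)^{-(p-1)/2}$ with $c,\sigma>0$.

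\begin{proof}[Proof of Theorem \ref{main2}]
For $u=|\psi|$ we have $M=\int V^p$ and $\int(V^2-2V)u^2=(X-2)M$. Theorem \ref{Hij} and \eqref{GN} give $X>2$ and
\begin{equation}\label{final}
M^{\frac2n}\geq\frac{p^2C_0}{(p-1)^2}\,\frac{X^\theta}{X-2}.
\end{equation}
For $\psi_\phi$ this is an equality. On $(2,\infty)$ the right side has a unique minimum point, namely
\[X_*=\frac{2\theta}{\theta-1}=\frac{2p-n}{p-n}.\]
On the other hand, a potential $V=A(1+|x-x_0|^2/\sigma^2)^{-1}$ has $X=A(1-\frac n{2p})$. For $W$ we have $A=\frac{2p}{p-n}$, and so $X=X_*$. Hence \eqref{final} implies $M\geq\Vert W\Vert_p^p$.

Assume that $M=\Vert W\Vert_p^p$. Then equality holds in \eqref{GN}, so $V$ has the form just considered. The condition $X=X_*$ determines $A$, and $M$ determines $\sigma$. After a translation, $V=W$. The second integral in Theorem \ref{Hij} has to vanish as well. Thus $t=\tau W$, and the functions $|\psi_\pm|$ are the same as for $\psi_\phi$. By \eqref{comp},
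\[\int|\nabla f|^2+\int f^2|\nabla(\psi_+/f)|^2=\int|\nabla\psi_+|^2=\int|D\psi_+|^2=\int W^2|\psi_-|^2.\]
This identity also holds for $\psi_\phi$, where the second integral is zero. So $\psi_+/f$ is a constant $\phi$, and $\psi_-=W^{-1}D\psi_+$ shows that $\psi=\psi_\phi$.
\end{proof}

\begin{cor}\label{limit}
We have $a_*=\Vert W\Vert_p$. Let $\lambda_k\to-1$, and let $\psi_k$ be the solutions of \eqref{EL} belonging to optimal potentials for $\lambda_k$. Then, for a subsequence, translates of $\psi_k$ converge to some $\psi_\phi$ in $L^s$ and uniformly on $\R^n$.
\end{cor}

\begin{proof}
By Lemma \ref{upper}, $\int|\psi_k|^s=a(\lambda_k)^p\leq\Vert W\Vert_p^p$. Let $\psi$ be the limit from Lemma \ref{conv}. Theorem \ref{main2} gives
\[\Vert W\Vert_p^p\leq\int|\psi|^s\leq a_*^p\leq\Vert W\Vert_p^p.\]
So $a_*=\Vert W\Vert_p$, and $\psi$ is a translate of some $\psi_\phi$. Since the norms converge, the convergence holds in $L^s$. By the H\"older bound of Lemma \ref{reg} it is uniform.
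\end{proof}

\begin{lem}\label{rigid}
Let $V$ be a potential with $\Vert V\Vert_p=a_*$. Assume that $\Vert g\Vert_2\leq1$ and $(g,K_V(\lambda)g)\geq1$ for all $\lambda\in(-1,1)$. Then, after a translation, $V=W$ and $g$ is a multiple of $\sqrt W\psi_\phi$ for some $\phi$.
\end{lem}

\begin{proof}
For $F=\sqrt Vg$ we have $a(\lambda)\leq\Vert F\Vert_q^2\leq\Vert V\Vert_p\Vert g\Vert_2^2\leq a_*$. Letting $\lambda\to-1$ we find $\Vert F\Vert_q^2=a_*$, with equality in H\"older's inequality. So $V$ is proportional to $|F|^{q/p}=|F|^{2-q}$. For $\varphi\in C_c^\infty$ we insert $F+P_\lambda\varphi$ into the definition of $\tilde a(\lambda)$ and let $\lambda\to-1$. This gives
\[ a_*\big(1+2\Re(F,\varphi)+(P\varphi,\varphi)\big)\leq\Vert F+P\varphi\Vert_q^2,\]
with equality for $\varphi=0$. The first variation yields $P(|F|^{q-2}F)=a_*^{q/2}F$. Hence a multiple $\psi$ of $|F|^{q-2}F\in L^s$ solves \eqref{EL} with $\lambda=-1$, and $|\psi|^{s-2}=a_*^{q/2}|F|^{2-q}$. The last function is proportional to $V$ and has $L^p$-norm $a_*$, so it equals $V$. Theorem \ref{main2} now gives the claim, since $F$ is a multiple of $V\psi$.
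\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Corollary \ref{limit} shows that $a_*=\Vert W\Vert_p$, and the stated value is a Beta integral. The potential $W$ dives by Lemma \ref{upper}. If $V$ dives, then $\Vert V\Vert_p\geq a(\lambda)$ for all $\lambda$, and so $\Vert V\Vert_p\geq a_*$.

Assume that $V$ dives and $\Vert V\Vert_p=a_*$. Let $\lambda_k\to-1$. By Lemma \ref{dual}.ii there are unit vectors $g_k\in L^2$ with $(g_k,K_V(\lambda_k)g_k)\geq1$. We may assume that they converge weakly to some $g$. For fixed $\lambda$ and large $k$, monotonicity gives $(g_k,K_V(\lambda)g_k)\geq1$. Since $K_V(\lambda)$ is compact, $(g,K_V(\lambda)g)\geq1$. So Lemma \ref{rigid} applies.
\end{proof}

\section{Symmetry of optimal potentials}\label{sym}

Write $x=r\omega$ with $|\omega|=1$. We call a spinor \emph{radial} if it has the form $\phi_1(r)+i(\alpha\cdot\omega)\phi_2(r)$ with $\beta\phi_j=\phi_j$. The $\psi_\phi$ are radial. The product of two radial spinors is a radial function, so $N(\psi)=|\psi|^{s-2}\psi$ is radial whenever $\psi$ is.

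Let $\Pi$ be the $L^2$-orthogonal projection onto the radial spinors. It acts on each sphere $\{|x|=r\}$ separately, and it does not increase the supremum norm. The symmetric operators $D$ and $\beta$ preserve the radial spinors in $C_c^\infty(\R^n\setminus\{0\},S)$. Hence they commute with $\Pi$ on this space, and by density on $H_1^2$.

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that there are $\lambda_k\to-1$ and optimal potentials $|\psi_k|^{s-2}$ which are not radial about any point. We may assume $\lambda_k\leq0$ and, by Corollary \ref{limit}, that $\psi_k\to\psi:=\psi_\phi$ uniformly. The function $|\psi|^2*\zeta$ has its only maximum at the origin, so the maximum points of $|\psi_k|^2*\zeta$ tend to the origin. After small translations we therefore have
\begin{equation}\label{centre}
\int|\psi_k|^2\,\nabla\zeta=0.
\end{equation}
The spinors $\xi_k=\psi_k-\Pi\psi_k$ are nonzero and tend to zero uniformly. Let $N'$ be the real derivative of $N$, and set
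\[ A_k=\int_0^1N'(\psi_k-\sigma\xi_k)\,d\sigma,\qquad U_k=\int_0^1|\psi_k-\sigma\xi_k|^{s-2}d\sigma.\]
Then $A_k\to N'(\psi)$ and $U_k\to W$ uniformly. Let $\eta_k$ be the positive multiple of $\xi_k$ with $\int U_k|\eta_k|^2=1$. Since $N(\Pi\psi_k)$ is radial,
\begin{equation}\label{diff}
P_{\lambda_k}\eta_k=(1-\Pi)A_k\eta_k.
\end{equation}

We first show that $\eta_k$ has a nonzero limit. For $z,\eta\in S$ with $z\neq0$, and $c_\pm=\Re\langle z_\pm,\eta_\pm\rangle/|z|$, we have
\begin{align*}
\Re\langle\beta\eta,N'(z)\eta\rangle&=|z|^{s-2}\big(|\eta_+|^2-|\eta_-|^2+(s-2)(c_+^2-c_-^2)\big)\\
&\leq|z|^{s-2}\big(s|\eta_+|^2-|\eta|^2\big).
\end{align*}
We test \eqref{diff} with $\beta\eta_k$. Using $\Re(\beta\eta_k,D\eta_k)=0$ we obtain
\[\int|\eta_{k,+}|^2+1\leq s\int U_k|\eta_{k,+}|^2\leq s.\]
There is a ball $B$ such that $sU_k\leq1$ outside $B$ for large $k$. Then $s\int_BU_k|\eta_{k,+}|^2\geq1$. As $W>0$, the $\eta_k$ are bounded in $L^2_{loc}$, and by \eqref{diff} in $H^2_{1,loc}$. So a subsequence converges in $L^2_{loc}$ to some $\eta\neq0$ with $\Pi\eta=0$ and
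\begin{equation}\label{space}
\int\big(|\eta_+|^2+W|\eta|^2\big)<\infty.
\end{equation}

Let $h=(s-2)\Re\langle\psi,\eta\rangle/|\psi|^2$. Since $\Pi\eta=0$, the function $h$ has mean zero on every sphere about the origin. So $N'(\psi)\eta=W\eta+Wh\psi$ lies in the kernel of $\Pi$, and the limit of \eqref{diff} is
\begin{equation}\label{lin}
P\eta=W\eta+Wh\psi.
\end{equation}
By Lemma \ref{nondeg} in the Appendix, $h=W\,\ell\cdot x$ for some $\ell\in\R^n$. From \eqref{centre} we get $\int(|\psi_k|^2-|\Pi\psi_k|^2)\nabla\zeta=0$, and in the limit $\int h|\psi|^2\nabla\zeta=0$. As $\zeta$ is radially non-increasing, this forces $\ell=0$. Thus $P\eta=W\eta$. By Lemmas \ref{upper} and \ref{rigid}, $\eta$ is a multiple of some $\psi_{\phi'}$ and hence radial. This contradicts $\Pi\eta=0$ and $\eta\neq0$.
\end{proof}

\begin{appendix}
\section{The linearized equation}

\begin{lem}\label{nondeg}
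Let $\psi=\psi_\phi$. Let $\eta$ satisfy \eqref{space} and \eqref{lin}, where $h=(s-2)\Re\langle\psi,\eta\rangle/|\psi|^2$. If $h$ has mean zero on every sphere about the origin, then $v=-h/W$ is a linear function.
\end{lem}

\begin{proof}
By elliptic regularity $\eta$ is smooth. We set $w=\mu^2+|x|^2$ and
\begin{align*}
y&=2\,\frac{\Re\langle\psi_+,\eta_+\rangle}{|\psi_+|^2}-ph,\\
L_cv&=w\Delta v-2c\,(x\cdot\nabla v-v)=w^{c+1}\dv(w^{-c}\nabla v)+2cv.
\end{align*}

\emph{Step 1.} We claim that $v$ and $y$ solve the scalar system
\begin{equation}\label{sys}
L_pv=\frac4{p(p-1)}\,wy,\qquad L_{p+1}v=\frac1{p^2\mu}\,wL_py.
\end{equation}
In this step $u,f,t,b$ and $V=u^{s-2}$ refer to the spinor $\Psi=\psi+\epsilon\eta$, and $\equiv$ means equality up to $O(\epsilon^2)$ on compact sets. By \eqref{lin}, $P\Psi\equiv V\Psi$, and the same holds for the derivatives of both sides. Put $z=1/V$ and $Q=\frac t{\tau V}-1$. Then
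\[ z\equiv\frac w{p\mu}+\epsilon v,\qquad Q\equiv\epsilon y,\qquad u=z^{-\frac{p-1}2},\qquad f^2=\frac\tau2(1+Q)z^{-p}.\]
A smooth non-negative function of $\epsilon$ that vanishes at $\epsilon=0$ is $O(\epsilon^2)$. By the last part of Lemma \ref{kato}, this applies to $|\nabla u+\kappa b|^2$, to $(t-\tau V)^2$, and to the defects in \eqref{K3} and in the Cauchy--Schwarz inequality leading to \eqref{K1}. It also applies to $|\nabla\Psi_+|^2-|\nabla f|^2$. So the proof of Lemma \ref{kato} and \eqref{boch} give
\[\frac{\Delta u}u-\frac{|\nabla u|^2}{(p-1)u^2}\equiv-\frac{p-1}p(V^2-2V)-\frac2pVQ.\]
In terms of $z$ this reads
\[ z\Delta z-\frac p2|\nabla z|^2\equiv\frac2p(1-2z)+\frac{4zQ}{p(p-1)}.\]
The coefficient of $\epsilon$ is the first equation in \eqref{sys}.

Next, \eqref{comp} gives $-\Delta\Psi_+\equiv(V^2-2V)\Psi_+-i(\alpha\cdot\nabla V)\Psi_-$. We take the real part of the product with $\Psi_+$ and get
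\[-f\Delta f\equiv(V^2-2V)f^2+\frac V{p-1}\,b\cdot\nabla u.\]
Since $2b\cdot\nabla u\equiv-\kappa^{-1}|\nabla u|^2-\kappa\,t(2-t)u^2$, it follows that
\[\frac{\Delta f}f+V^2-2V\equiv\frac{p(1-Q)}4\frac{|\nabla z|^2}{z^2}+\frac V\mu-\frac{(1+Q)V^2}p.\]
We insert the formula for $f$ and multiply by $z^2$:
\begin{multline*}
\frac p2\Big(z\Delta z-\frac{p+1}2|\nabla z|^2\Big)-\frac{p+1}p+\Big(2+\frac1\mu\Big)z\\
\equiv\frac z2\big(z\Delta Q-p\nabla z\cdot\nabla Q\big)+\Big(\frac p4|\nabla z|^2+\frac1p\Big)Q.
\end{multline*}
For $\epsilon=0$ we have $p\nabla z=2x/\mu$ and $\frac p4|\nabla z|^2+\frac1p=z/\mu$. So the coefficient of $\epsilon$ is $\frac1{2\mu}L_{p+1}v$ on the left and $\frac w{2p^2\mu^2}L_py$ on the right. This proves \eqref{sys}.

\emph{Step 2.} From \eqref{space} we get $v\in L^2(w^{-p-2}dx)$ and $y\in L^2(w^{-p}dx)$. We apply interior estimates on dyadic annuli, rescaled to unit size. The first equation in \eqref{sys} gives $w^{1/2}\nabla v,\,w\nabla^2v\in L^2(w^{-p-2}dx)$. Then the second one gives $w^{1/2}\nabla y\in L^2(w^{-p}dx)$. These bounds allow us to integrate by parts without boundary terms:
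\begin{align*}
\int w^{-p-2}v\,L_{p+1}v&=\frac1{p^2\mu}\int w^{-p-1}v\,L_py=\frac1{p^2\mu}\int w^{-p-1}y\,L_pv\\
&=\frac4{p^3(p-1)\mu}\int w^{-p}y^2\geq0.
\end{align*}
The left side is a Hardy--Poincar\'e form known from the linearized fast diffusion equation \cite{DM}. Let $\nabla_\omega$ denote the gradient on the unit sphere. Using $(\partial_rv)^2=r^2(\partial_r(v/r))^2+\partial_r(v^2/r)$ and $v(0)=0$, we find
\begin{align*}
-\int w^{-p-2}v\,L_{p+1}v&=\int w^{-p-1}\Big(|\nabla v|^2-\frac{2(p+1)}wv^2\Big)\\
&=\int w^{-p-1}\Big(r^2\big(\partial_r(v/r)\big)^2+\frac{|\nabla_\omega v|^2-(n-1)v^2}{r^2}\Big).
\end{align*}
Since $v$ has mean zero on spheres, the last term has a non-negative integral over each sphere. So both contributions vanish. Hence $v/r$ does not depend on $r$ and is a first spherical harmonic, that is, $v$ is linear.
\end{proof}
\end{appendix}

\begin{thebibliography}{99}
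\bibitem{Am} B. Ammann, The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions. \emph{Comm. Anal. Geom.} 17 (2009), 429--479.
\bibitem{AQ} H. Ammari and J. Qiu, The concentration conjecture for Dirac--Coulomb operators. arXiv:2610.28193.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{Ba} C. B\"ar, Lower eigenvalue estimates for Dirac operators. \emph{Math. Ann.} 293 (1992), 39--46.
\bibitem{BMW} W. Borrelli, A. Malchiodi and R. Wu, Ground state Dirac bubbles and Killing spinors. \emph{Comm. Math. Phys.} 383 (2021), 1151--1180.
\bibitem{CGH} D. M. J. Calderbank, P. Gauduchon and M. Herzlich, Refined Kato inequalities and conformal weights in Riemannian geometry. \emph{J. Funct. Anal.} 173 (2000), 214--255.
\bibitem{DD} M. Del Pino and J. Dolbeault, Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions. \emph{J. Math. Pures Appl.} 81 (2002), 847--875.
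\bibitem{DM} J. Denzler and R. J. McCann, Fast diffusion to self-similarity: complete spectrum, long-time asymptotics, and numerology. \emph{Arch. Ration. Mech. Anal.} 175 (2005), 301--342.
\bibitem{DGPV} J. Dolbeault, D. Gontier, F. Pizzichillo and H. Van Den Bosch, Keller and Lieb--Thirring estimates of the eigenvalues in the gap of Dirac operators. \emph{Rev. Mat. Iberoam.} 40 (2024), 649--692. arXiv:2210.03091.
\bibitem{ELS} M. J. Esteban, M. Lewin and \'E. S\'er\'e, Dirac--Coulomb operators with general charge distribution II. The lowest eigenvalue. \emph{Proc. Lond. Math. Soc.} 123 (2021), 345--383.
\bibitem{FL} R. L. Frank and M. Loss, A sharp criterion for zero modes of the Dirac equation. arXiv:2201.03610.
\bibitem{GV} D. Gontier and H. Van Den Bosch, The Keller problem for the lowest positive eigenvalue of Dirac operators with Lorentz scalar potentials. arXiv:2610.36240.
\bibitem{Gr} N. Gro\ss e, Solutions of the equation of a spinorial Yamabe-type problem on manifolds of bounded geometry. \emph{Comm. Partial Differential Equations} 37 (2012), 58--76.
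\bibitem{Hi} O. Hijazi, A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors. \emph{Comm. Math. Phys.} 104 (1986), 151--162.
\bibitem{Ke} J. B. Keller, Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation. \emph{J. Math. Phys.} 2 (1961), 262--266.
\end{thebibliography}
\end{document}
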